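\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{A short proof of the homotopy principle for maps with singularities of types $A$, $D$ and $E$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\geq p\geq2$, and let $\Omega\subset J^{\infty}(N^n,P^p)$ be an open set made up of the regular jets, the fold jets and the jets of some further types $A_k$, $D_k$, $E_k$. Ando proved that every section of $\Omega$ is homotopic to the jet of a map, relative to any closed set near which it is already such a jet. We give a short proof. One formula treats all the singularity types, and the case of fold-maps is proved rather than quoted. The only homotopy principles used are those of Hirsch and Phillips.
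\end{abstract}

\section*{Introduction}

Throughout, $N$ and $P$ are smooth manifolds without boundary, $n=\dim N\geq p=\dim P\geq2$, and $m=n-p+1$. A map germ of rank $p-1$ can be written as $(y,z)\mapsto(y,\varphi(y,z))$ with $y\in\R^{p-1}$ and $z\in\R^m$. It has \emph{type} $A_k$, $D_k$ or $E_k$ if $\varphi(0,\cdot)$ has a critical point of that type in Arnold's list, with any choice of signs. Type $A_1$ is the fold. The jets of a given type form a submanifold $\Sigma A_k$, $\Sigma D_k$ or $\Sigma E_k$ of $J^\infty(N,P)$; in [An3] these submanifolds are described by intrinsic derivatives.

Fix an open set $\Omega\subset J^\infty(N,P)$ which is the union of the regular jets and some of these submanifolds. A map $f$ is \emph{$\Omega$-regular} if $j^\infty f$ takes values in $\Omega$ and is transverse to each of them.

For open $N$, the existence of such maps is governed by Gromov's theorem [G], which extends those of Hirsch [H] and Phillips [P]. For closed $N$, Eliashberg [E1], [E2] constructed fold-maps with prescribed fold locus. From this Ando [An2] deduced the homotopy principle for sections of the bundle of regular and fold jets. Building on that case, he proved the following result [An3, Theorem 0.1].

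\begin{theorem}
Suppose that $\Sigma A_1\subset\Omega$. Let $C\subset N$ be closed, and let $s$ be a continuous section of $\Omega$ which coincides near $C$ with $j^\infty g$ for an $\Omega$-regular map $g$. Then $s$ is homotopic through sections of $\Omega$, relative to a neighborhood of $C$, to $j^\infty f$ for an $\Omega$-regular map $f:N\to P$.
\end{theorem}

Ando also treated Thom--Boardman classes [An4] and general contact-invariant classes [An5], [An6]. Our purpose is a simpler proof of Theorem 0.1.

We keep the outline of [An3]: a downward induction on the strata, a rotation of the kernel bundle, and Hirsch's theorem. The rest of the inductive step in [An3] builds a polynomial model for each type out of higher intrinsic derivatives and compares it with $s$. We build no model. We regard $s$ as a family of germs $F_a$, $a\in N$, and show that for a suitable retraction $\pi$ the map
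\[
f(x)=F_{\pi(x)}(x)
\]
solves the problem near the stratum. The homotopy from $s$ to the jet of $f$ only moves the subscript of $F$, so the relative condition takes care of itself. If the fold theorem [An2] is granted, as it is in [An3] and [An4], then the proof is complete after Lemma 4.1.

The remaining arguments replace [An2] and [E2]. Ando's primary obstruction along the folds is removed by counting zeros of a vector field (Lemma 4.2). The matrices used there are suggested by his identification of the regular and fold jets for $n=p$ with $SO(p+1)$ up to homotopy [An1]. The regular part is then filled in with folds along tori (Lemma 4.3). Here the reduction to maps varying in one coordinate, the chopping into boxes and the regularization come from the wrinkling method of Eliashberg and Mishachev [EM1]. Rapid oscillation is a device familiar from [G] and [I], and closed double folds appear in [E2] and [EGM]. Our addition is a cancellation, along tori, of the homotopy classes which double folds carry in the jet space.

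Section 1 fixes notations and states the two quoted homotopy principles. Section 2 recalls the strata. Section 3 reduces Theorem 0.1 to Theorem 3.1 and defines the obstruction. Section 4 contains three lemmas, from which Theorem 3.1 is deduced in Section 5.

\section{Notations}

We put $r=n+1$ and write $J^r(n,p)$ for the space of $r$-jets $(\R^n,0)\to(\R^p,0)$. In coordinates, a section of $J^r(N,P)$ consists of an underlying map and a map into $J^r(n,p)$. It is \emph{holonomic} where it is the jet of its underlying map. A homotopy \emph{rel} $C$ is one which is fixed near $C$. Neighborhoods are shrunk without comment, and all manifolds carry Riemannian metrics.

A \emph{presentation} of a smooth section $s$ is a family of maps $F_a$, defined near $a\in N$, such that $s(a)=j^r_aF_a$ and $F_a(x)$ is smooth in $(a,x)$ near the diagonal. Taylor polynomials in exponential coordinates give one. If $s=j^rg$ near $C$, we add a cut-off of the Taylor remainder of $g$, so that $F_a=g$ for $a$ near $C$.

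We quote the following two theorems. For these forms see [G] or [EM2, Chapters 7 and 8].

\medskip\noindent\textbf{(H)} (Hirsch) \emph{Let $\dim Y<p$. A monomorphism $TY\to TP$ which is the differential of an immersion near a closed set is homotopic through monomorphisms, rel that set, to the differential of an immersion.}

\medskip\noindent\textbf{(P)} (Phillips, Gromov) \emph{Let $B\subset A\subset N$ be subpolyhedra with $\dim A<n$, and consider sections of the bundle of regular jets defined near $A$. Such a section which is holonomic near $B$ is homotopic rel $B$ to a holonomic one. A path of such sections with holonomic ends is homotopic, with fixed ends, to a path of holonomic ones.}

\section{Submanifolds $\Sigma A_k$, $\Sigma D_k$ and $\Sigma E_k$}

Take coordinates $(y,z)\in\R^{p-1}\times\R^m$ on $N$ and $(y',t)\in\R^{p-1}\times\R$ on $P$. Let $G$ be a germ at $a$ for which $\partial y'/\partial y$ is invertible. The preimage $L$ of the vertical line through $G(a)$ is parametrized by $z$, and we call $\varphi=t\circ G|L$ the \emph{slice} of $G$. Let $\m$ be the maximal ideal of $\R[[z]]$. The Taylor polynomial of $\varphi$ at $a$, without its constant term, defines a submersion
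\[
\sigma:(\text{an open subset of }J^r(N,P))\longrightarrow\m/\m^{r+1}.
\]
In any such coordinates the type of $G$ is that of its slice, since both have the same local algebra [M].

We recall some standard facts [AGV]. The subscript $k$ of the type is the Milnor number, that is, the codimension of the Jacobian ideal $I$ of $\varphi$. It is upper semicontinuous, $\m^k\subset I$, and $\varphi$ is $(k+1)$-determined. Each type consists of finitely many orbits under changes of coordinates. The orbit of the $r$-jet of $\varphi$ has normal space $\m/(\m I+\m^{r+1})$, and $\dim\m/\m I=n-p+k$. By Nakayama's lemma, either $\m^r\subset\m I$ or this normal space has dimension at least $r$. Hence the types with $k>p$ occupy countably many submanifolds of $J^r(N,P)$ of codimension greater than $n$.

For $0\leq k\leq p$, let $\Omega_k\subset J^r(N,P)$ consist of the regular jets and the jets of those types in $\Omega$ whose subscript is at most $k$. It is open, and its preimage in $J^\infty(N,P)$ lies in $\Omega$. For $k\geq 1$ the set $X_k=\Omega_k\setminus\Omega_{k-1}$ is a closed submanifold of $\Omega_k$ of codimension $n-p+k$. Locally it is the preimage under $\sigma$ of finitely many orbits. We write $\nu$ for the projection onto its normal spaces.

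\begin{lemma}
If $j^r_aG\in X_k$, then the restriction of $\nu\circ d_a(j^rG)$ to $\ker d_aG$ is injective and depends only on $j^r_aG$.
\end{lemma}

\begin{proof}
We have $\ker d_aG=T_aL$. Along $L$, the map $\sigma\circ j^rG$ is the Taylor polynomial of $\varphi$ at a moving point. So the map in question is $v\mapsto\partial_v\varphi\in\m/\m I$. It depends only on the $r$-jet because $\m^r\subset\m I$. If it had a kernel, then by Nakayama's lemma $I$ would have $m-1$ generators. By Krull's theorem this is impossible for a proper ideal of finite codimension in $m$ variables.
\end{proof}

\section{Primary obstruction}

\begin{theorem}
Let $0\leq k\leq p$, and let $s$ be a section of $\Omega_k$ which coincides near the closed set $C$ with $j^rg$ for an $\Omega$-regular map $g$.

$(1)$ If $k\geq1$, then $s$ is homotopic rel $C$ in $\Omega_k$ to a section $s'$ which is holonomic near $s'^{-1}(X_k)$.

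$(2)$ If $k=0$, then $s$ is homotopic rel $C$ in $\Omega_1$ to the jet of a fold-map.
\end{theorem}

\begin{proof}[Proof of Theorem 0.1]
The metrics make $J^\infty(N,P)$ a vector bundle over $J^r(N,P)$. Since $\Omega$ is open, we can perturb the $r$-jet part of $s$, rel $C$, so that it is smooth and misses the types with $k>p$. It then lies in $\Omega_p$. The fibers over $\Omega_p$ are contractible and contained in $\Omega$, so it suffices to prove the theorem for sections of $\Omega_p$.

We descend from $k=p$. Apply (1), and choose a closed neighborhood $C'$ of $C\cup s'^{-1}(X_k)$ near which $s'$ is holonomic. By Thom's transversality theorem we perturb the underlying map, rel $C$, to be $\Omega$-regular near $C'$. For a small perturbation, $S'=s'^{-1}(X_k)$ remains in the interior of $C'$. On $N\setminus S'$ we now have a section of $\Omega_{k-1}$, and we continue there with the closed set $C'\setminus S'$. All later homotopies are fixed on $C'\setminus S'$, so they extend over $N$. At $k=0$ we apply (2), noting that fold-maps are $\Omega$-regular.
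\end{proof}

Let $k\geq1$ and $X=X_k$. We may assume that the section $s$ in Theorem 3.1 is smooth and transverse to $X$, so that $S=s^{-1}(X)$ is a closed submanifold of dimension $p-k$. Choose a presentation $F$. The spaces $K_a=\ker d_aF_a$ form a bundle $K$ of rank $m$ over $S$. The map $\nu\circ ds$ identifies $T_aN/T_aS$ with the normal space of $X$, so we can define $\psi:K\to TN|_S/TS$ by
\begin{equation}
\nu\,ds(\psi v)=\nu\,d(j^rF_a)(v),\qquad v\in K_a.
\end{equation}
By Lemma 2.1, $\psi$ is injective and independent of $F$. Where $s$ is holonomic, it is the natural projection. Lift $\psi$ to a monomorphism $\Psi:K\to TN|_S$ which is the inclusion near $C$; such lifts form a convex set. This is Ando's monomorphism [An3, Section 4]. We call $s$ \emph{unobstructed} if $\Psi$ is homotopic to the inclusion through monomorphisms rel $C$.

The space $V$ of monomorphisms $\R^m\to\R^n$ is $(p-2)$-connected, and $\pi_{p-1}(V)$ is generated by the sphere of frames
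\begin{equation}
(v,e_{p+1},\dots,e_n),\qquad v\in S^{p-1}\subset\R^p
\end{equation}
[St, 25.6]. In particular, \emph{$s$ is always unobstructed when $k\geq2$.}

Call a smooth homotopy $s_\lambda$ of $s$ rel $C$, defined near $S$, \emph{admissible} if every $s_\lambda$ maps $S$ into $X$ and is transverse to $X$ along $S$. On a small neighborhood of $S$ we then have $s_\lambda^{-1}(X)=S$ and $s_\lambda\in\Omega_k$. For any cut-off function $\chi$ supported there, $x\mapsto s_{\lambda\chi(x)}(x)$ is a homotopy in $\Omega_k$ on all of $N$ with the same preimage $S$. It is still transverse, because $\partial s_\lambda/\partial\lambda$ is tangent to $X$ along $S$.

\section{Lemmas}

\begin{lemma}
If $s$ is unobstructed, an admissible homotopy makes it holonomic near $S$.
\end{lemma}

\begin{proof}
Suppose we replace $F_a$ by $\beta_a\circ F_a\circ\alpha_a$, where $\alpha_a$ and $\beta_a$ are smooth families of local diffeomorphisms and $\alpha_a(a)=a$. For fixed $b$, the pair $(\alpha_b,\beta_b)$ induces a local diffeomorphism $\gamma_b$ of the jet space preserving $X$. The new section is $x\mapsto\gamma_x(s(x))$. For $a\in S$ the map $b\mapsto\gamma_b(s(a))$ stays in $X$, so $\nu\,ds$ is replaced by $\nu\,d\gamma_a\,ds$. Also $j^rF_a$ is replaced by $\gamma_a\circ j^rF_a\circ\alpha_a$. Thus transversality is preserved, and $\psi$ is replaced by $\psi\circ d\alpha_a$. We use this twice.

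\emph{Step 1: rotating the kernel.} Extend the homotopy from the inclusion to $\Psi$ to a homotopy of automorphisms $B_\lambda$ of $TN$ near $S$, rel $C$, with $B_0=\mathrm{id}$. Take $\alpha_a=\exp_a\circ B_\lambda^{-1}\circ\exp_a^{-1}$ and $\beta_a=\mathrm{id}$. At $\lambda=1$ the kernel has become $\Psi(K)$, and $\psi$ has become the natural projection. Hence $K\cap TS=0$ and
\begin{equation}
\nu\,ds=\nu\,d(j^rF_a)\quad\text{on }K_a,\qquad a\in S.
\end{equation}

\emph{Step 2: immersing a transversal.} Choose a $(p-1)$-dimensional submanifold $Y\supset S$ complementary to $K$ along $S$. Near $S$, the maps $d_tF_t|T_tY$, $t\in Y$, form a monomorphism $TY\to TP$. Deform it by (H), rel $C$, to the differential of an immersion. Cover this homotopy by isomorphisms between tangent spaces of $P$, and exponentiate them to obtain $\beta_t$. Extend the family off $Y$ by a retraction, and take $\alpha_a=\mathrm{id}$. This preserves (4.1). Now $t\mapsto F_t(t)$ is an immersion of $Y$ with differential $d_tF_t|T_tY$. By the chain rule,
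\begin{equation}
\partial_aF_a(t)|_{a=t}=0\quad\text{on }T_tY.
\end{equation}

\emph{Step 3: moving the subscript.} Let $\ell_t$ be a short geodesic normal to this immersion at $F_t(t)$. Then $F_t$ is transverse to $\ell_t$, and $L_t=F_t^{-1}(\ell_t)$ is, near $t$, an $m$-manifold transverse to $Y$. So the $L_t$ are the fibers of a tubular neighborhood $\pi$ of $Y$, and $T_aL_a=K_a$ for $a\in S$. Put
\[
f(x)=F_{\pi(x)}(x).
\]
We join $s$ to $j^rf$ by two homotopies. Both are fixed near $C$, where $F_a=g$.

The first is $s_\lambda(x)=j^r_xF_{\rho_\lambda(x)}$, where $\rho_\lambda$ multiplies the fibers of $\pi$ by $1-\lambda$. It is constant on $Y$. For $a\in S$ we have $ds_\lambda=(1-\lambda)\,ds+\lambda\,d(j^rF_a)$ on $K_a$. By (4.1), $\nu\,ds_\lambda$ is independent of $\lambda$ along $S$, so the homotopy is admissible. It ends at $x\mapsto j^r_xF_{\pi(x)}$.

For the second, let $\lambda\mapsto c_\lambda(t,t')$ be the short geodesic in $Y$ from $t$ to $t'$, and put
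\[
G^\lambda_t(x')=F_{c_\lambda(t,\pi(x'))}(x'),\qquad s'_\lambda(x)=j^r_xG^\lambda_{\pi(x)}.
\]
Then $s'_0=s_1$ and $s'_1=j^rf$. The map $G^\lambda_t$ agrees with $F_t$ on $L_t$, and by (4.2) it has the same differential at $t$. Near a point of $S$, use coordinates in which $y=\pi$ and the $\ell_t$ are the vertical lines. The slice of $G^\lambda_t$ at any $x\in L_t$ is then $F_t|L_t$. Thus $\sigma\circ s'_\lambda$ is independent of $\lambda$, and this homotopy is admissible too.
\end{proof}

\begin{lemma}
If $k=1$, then $s$ is homotopic rel $C$ in $\Omega_1$ to a section which is transverse to $X$ and unobstructed.
\end{lemma}

\begin{proof}
Triangulate the $(p-1)$-manifold $S$ so that the simplices meeting $C$ lie where $s=j^rg$. Consider the barycenters of the other top simplices. On small balls around them $s$ is unobstructed, since $V$ is connected. By Lemma 4.1 and a cut-off, we may assume that $s$ is holonomic near them and that $\Psi$ is the inclusion there.

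Join $\Psi$ to the inclusion over the $(p-2)$-skeleton, by a homotopy which is constant on the simplices meeting $C$. Each remaining simplex carries an obstruction in $\pi_{p-1}(V)$. It suffices to change this obstruction by any given multiple $d$ of the generator (3.2), through a homotopy supported near the barycenter. We may create new components of $S$, provided that on them $\Psi$ is the inclusion.

Near the barycenter, $s$ is the jet of a fold
\[
(x,w)\longmapsto(x_1,\dots,x_{p-1},\ q(w)-x_p^2/2),\qquad x\in\R^p,\ w\in\R^{n-p},
\]
where $q$ is a nondegenerate quadratic form. For a matrix $M=\left(\begin{smallmatrix}A&e\\ b&c\end{smallmatrix}\right)\in GL(p+1)$, with $A$ of size $p\times p$, define $\zeta(M,w)\in J^r(n,p)$ by
\[
\zeta(M,w)(\xi,\eta)=A\xi+\bigl(q(w+\eta)-q(w)-(b\xi)^2/2\bigr)e.
\]
Let $(v,h)\in\R^p\times\R$ be the last column of $M^{-1}$, so that $Av+he=0$ and $bv+ch=1$. The matrix $(A\ e)$ is surjective, with kernel spanned by $(v,h)$. Hence $\zeta(M,w)$ is regular unless $h=0$ and $w=0$. In that case its kernel is $K=\R v\oplus\R^{n-p}$, its cokernel is spanned by $e$, and its quadratic part at $(\tau v,\eta)\in K$ is $q(\eta)-\tau^2/2$. So it is a fold jet.

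Consider a section $(x,w)\mapsto\zeta(M(x),w)$ for which $0$ is a regular value of $h(x)$. Its fold locus is $\{h=0,\ w=0\}$. The normal space of $X$ is $\mathrm{Hom}(K,\R e)$, and $\dot Av\equiv-\dot he$ modulo the image of $A$. The two maps in (3.1) are therefore
\begin{align*}
\nu\,ds(\dot x,\dot w)&:(\tau v,\eta)\longmapsto-\tau\,dh(\dot x)+2q(\dot w,\eta),\\
\nu\,d(j^rF_a)(\tau'v,\eta')&:(\tau v,\eta)\longmapsto-\tau\tau'+2q(\eta',\eta).
\end{align*}
Thus the section is transverse to $X$, and we may take $\Psi$ to be given by
\begin{equation}
(v,e_{p+1},\dots,e_n)\longmapsto(\nabla h/|\nabla h|^2,e_{p+1},\dots,e_n).
\end{equation}
Our $s$ has this form, with $A=\mathrm{diag}(1,\dots,1,-x_p)$, $e=b^{\mathsf T}=e_p$ and $c=0$. Its last column is $(v,h)=(e_p,x_p)$.

We change $(v,h)$ inside a small ball $D\subset\R^p$ about $0$. Take a compact domain $W$ in the open upper half of $D$. Change $h$ in that half so that $\{h\leq0\}=\{x_p\leq0\}\sqcup W$, with $0$ a regular value. On $\partial W$ put $v=\nabla h/|\nabla h|^2$. On the disk $D\cap\{x_p=0\}$ let $v$ be nowhere zero and of degree $d$ relative to its boundary value $e_p$. Extend $v$ arbitrarily, with $v=e_p$ near $\partial D$. Then $(v,h)$ never vanishes.

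The difference between $(v,h)$ and $(e_p,x_p)$ lies in $\pi_p(\R^{p+1}\setminus0)=\Z$. Up to sign it is the algebraic number of zeros of $v$ in $\{h<0\}$, which by the Poincar\'e--Hopf theorem is $\pm d+\chi(W)$. Since $p\geq2$, every integer is the Euler characteristic of a thickened planar graph in $\R^p$. We choose $W$ so that the difference vanishes.

Then $(e_p,x_p)$ is homotopic to $(v,h)$ rel $\partial D$. Lift this homotopy through the fibration $M\mapsto(v,h)$ to a homotopy $M_\lambda$. With a cut-off function $\beta(w)$ equal to $1$ near $0$, the sections $\zeta(M_{\lambda\beta(w)}(x),w)$ form a homotopy of $s$ in $\Omega_1$. By (4.3), at $\lambda=1$ the map $\Psi$ is the inclusion on the new locus $\partial W$. On the old simplex, the frame on the right of (4.3) is unchanged, while the one on the left has changed by $d$ times the generator.
\end{proof}

For the last lemma we use coordinates $(y,u,w)\in\R^{p-1}\times\R\times\R^{n-p}$. Let $\A\subset J^r(n,p)$ consist of the jets of maps $(y,\varphi(y,u,w))$ such that, on $\{y=\text{const}\}$, the form $d\varphi$ is not a nonpositive multiple of $du$. These jets are regular, and $\A$ is star-shaped about the jet of the projection $(y,u)$. The condition is unaffected by replacing $w$ with other coordinates $w'(y,u,w)$.

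The jet of $(y,\varphi)$ lies in $\A$ outside the \emph{bad set} $\{\partial_w\varphi=0,\ \partial_u\varphi\leq0\}$. If this set is compact, the jet can be altered in an arbitrarily small neighborhood of it to a section with values in $\A$. We call such a section a \emph{regularization}. Since $\A$ is contractible, it is unique up to compactly supported homotopy, and it does not change if $\varphi$ is changed on a compact set.

\begin{lemma}
Let $\varphi$ be a function on an open set $O\subset\R^n$, with $\partial_u\varphi>0$ outside a compact set. Then the regularization of $(y,\varphi)$ is homotopic in $\Omega_1$, with compact support, to the jet of a fold-map $O\to\R^p$.
\end{lemma}

\begin{proof}
We are free to change $\varphi$ on a compact set, and to shrink $O$ to any neighborhood of the bad set.

\emph{Step 1: we may assume that $O$ is a box.} Choose finitely many functions $\kappa_j\geq0$, compactly supported in open boxes $Q_j\subset O$, with $\partial_u\varphi+\sum\kappa_j>0$. Choose pairwise disjoint open intervals $I_j$ in the $u$-ranges of the $Q_j$, and bump functions $\delta_j(u)$ of integral $1$ supported in $I_j$. The function $\kappa_j-\delta_j\int\kappa_j\,du$ is the $u$-derivative of a function compactly supported in $Q_j$. Add these primitives to $\varphi$. Then $\partial_u\varphi>0$ outside compact subsets of the disjoint boxes $Q_j\cap\{u\in I_j\}$.

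\emph{Step 2: we may assume that $\varphi=b(y,u)+q(w)$, with $q$ a nondegenerate quadratic form.} Take closed boxes $Q'\subset\mathrm{Int}\,Q''$ in $O$, with $\partial_u\varphi>0$ outside $\mathrm{Int}\,Q'$. Add to $\varphi$ the function $\chi\,l^{-1/2}\sum\cos lw_i$, where $\chi$ is a cut-off function equal to $1$ on $Q''$. For large $l$ we still have $\partial_u\varphi>0$ outside $Q'$.

On $Q''$ the equations $\partial_w\varphi=0$ take the form $\sin lw_i=O(l^{-1/2})$, where the right side is $C^1$-small in the variable $lw$. By the implicit function theorem, the bad set lies on finitely many disjoint graphs $w=w(y,u)$ of nondegenerate $w$-critical points, defined over the whole $(y,u)$-face of $Q''$. The Morse lemma with parameters gives the required form near each graph. Here $b$ is defined on an open box $Q\subset\R^p$, and $\Gamma=\{\partial_ub\leq0\}$ is compact, because $\partial_ub=\partial_u\varphi$ on the graph.

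\emph{Step 3: closing the box up to a torus.} Reparametrize $u$, and change $y$ affinely in source and target, so that $\Gamma\subset(0,1)^p$ and $Q$ contains $Q_0=[0,1]^{p-1}\times[-1,4]$. Let $\T=(\R/2\Z)^{p-1}$. The manifold $\T\times\R$ embeds in $Q$, and any two embeddings of a box in $Q$ differ by a diffeomorphism of $Q$. So there is an embedding $E:\T\times[-1,4]\to Q$ which is the identity on $Q_0$.

Let $\Delta\subset\T$ be the projection of $\Gamma$. Choose $\hat b$ on $\T\times[-1,4]$, equal to $b$ for $y$ near $\Delta$, with $\partial_u\hat b>0$ outside $\Gamma$. Put $G=(y,b)$ and $\hat G=(y,\hat b)$. Then $G\circ E=\iota\circ\hat G$, where $\iota$ is a local diffeomorphism into $\R^p$, defined near $\hat G(\T\times[0,3])\subset\T\times\R$. Indeed, take $\iota$ to be the identity for $y$ near $\Delta$, and $G\circ E\circ\hat G^{-1}$ for $y\notin\Delta$.

Choose $\epsilon(u)$ equal to $1$ for $u\leq1$ and to $-1$ for $u\geq2$, and put
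\[
\hat\varphi=\hat b(y,u)+\epsilon(u)q(w).
\]
For small $w$, solve $G(x)+q(w)e_p=\iota(y,\hat\varphi)$ for $x$ near $E(y,u)$. Near $\Gamma$ we take $x=(y,u)$. Elsewhere $G$ is a local diffeomorphism and the solution is unique. For a small disk $D\subset\R^{n-p}$ about $0$, the map $(y,u,w)\mapsto(x,w)$ embeds
\[
Z=\T\times[0,3]\times D
\]
in $O$, and on $Z$ our map becomes $\iota\circ(y,\hat\varphi)$. We take $D$ so small that $\partial_u\hat\varphi>0$ for $1\leq u\leq2$. The bad set is still $\Gamma\times0$, and the coordinates near it are unchanged. It therefore suffices to treat $(y,\hat\varphi):Z\to\T\times\R$ rel $\partial Z$, with values in the domain of $\iota$.

\emph{Step 4: folding.} For a large integer $l$, choose $\tilde b$ equal to $\hat b$ for $u$ near $\{0\}\cup[1,2]\cup\{3\}$, such that
\[
\partial_u\tilde b=\rho(y,u)\cos2\pi lu,\quad\rho>0,\qquad\text{for }u\in[0,1]\cup[2,3].
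\]
To do so, choose $\rho$ so that $\tilde b$ and $\hat b$ have the same increment over each period. Since the cosine takes both signs, $\rho$ can be taken positive, smooth and bounded independently of $l$. Then $\tilde b-\hat b=O(1/l)$. Let $\beta(w)$ be a cut-off function on $D$ equal to $1$ near $0$, and put
\[
\tilde\varphi=\hat\varphi+\beta(w)(\tilde b-\hat b).
\]
For $1\leq u\leq2$ we have $\partial_u\tilde\varphi>0$. For the other values of $u$ and large $l$, we have $\partial_w\tilde\varphi\neq0$ whenever $w\neq0$. Near $w=0$ we have $\tilde\varphi=\tilde b\pm q$, whose critical points in $(u,w)$ are nondegenerate. So $(y,\tilde\varphi)$ is a fold-map. It agrees with $(y,\hat\varphi)$ near $\partial Z$ and is $C^0$-close to it.

\emph{Step 5: the homotopy class.} Let $\mathcal F\subset J^r(n,p)$ be the space of regular and fold jets. The jet of $(y,\tilde\varphi)$ is a map of pairs $(Z,\partial Z)\to(\mathcal F,\A)$. It remains to show that this map is null-homotopic. It can then be pushed into $\A$ rel $\partial Z$, and the result is a regularization.

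For $u\in[0,1]$ and $u\in[2,3]$, deform $\tilde\varphi$ linearly to
\[
\varphi_+=\sin2\pi lu+q(w)\qquad\text{and}\qquad\varphi_-=\sin2\pi lu-q(w),
\]
respectively. As in Step 4, the jets stay in $\mathcal F$, and on the boundaries of these two pieces they stay in $\A$. The middle piece is mapped into the contractible set $\A$. Hence our map is homotopic to one which is independent of $y$ and represents $\alpha_++\alpha_-$. Here $\alpha_\pm\in\pi_m(\mathcal F,\A)\cong\pi_m(\mathcal F)$ is the class of the jet of $(y,\varphi_\pm)$ on $[0,1]\times D$.

Since $p\geq2$, we can conjugate jets by the rotation through an angle $\theta$ in the plane of the first and $p$-th coordinates, in both $\R^n$ and $\R^p$. This isotopy of $\mathcal F$ fixes the base point, the projection $(y,u)$. At $\theta=\pi$ it is the involution
\[
(y,\varphi)\longmapsto\bigl(y,\,-\varphi(-y_1,y_2,\dots,y_{p-1},-u,w)\bigr),
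\]
which preserves $\A$ and therefore acts trivially on $\pi_m(\mathcal F,\A)$. It carries the jet of $(y,\varphi_-)$ at $(u,w)$ to the jet of $(y,\varphi_+)$ at $(1-u,w)$. Thus $\alpha_-=-\alpha_+$.
\end{proof}

\section{Proof of Theorem 3.1}

\begin{proof}[Proof of $(1)$]
If $k\geq2$, then $s$ is unobstructed. If $k=1$, it becomes so by Lemma 4.2. Apply Lemma 4.1.
\end{proof}

\begin{proof}[Proof of $(2)$]
Triangulate $N$ so that the simplices meeting $C$ lie where $s$ is holonomic. By (P) we make $s$ holonomic near the $(n-1)$-skeleton, rel these simplices. It remains to treat a section $s$ over a ball $D^n$ which is holonomic near $\partial D^n$, working rel $\partial D^n$.

Since $D^n$ is contractible, there is a path $s_\lambda$ of sections of $\Omega_0$ from $s$ to the jet of a submersion of $D^n$, with no condition on the boundary. By (P) we may assume that $s_\lambda=j^rf_\lambda$ on a closed collar $A$ of $\partial D^n$. Let $\tau:D^n\to[0,1]$ equal $0$ near $\partial D^n$ and $1$ near the closure of $D^n\setminus A$. Then $s$ is homotopic rel $\partial D^n$ to $x\mapsto s_{\tau(x)}(x)$. This section is holonomic off $A$, and equals $j^r_xf_{\tau(x)}$ on $A$. Its homotopy class is unchanged if the path of submersions $f_\lambda$ is deformed with fixed ends.

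Call a path of submersions of $A$ \emph{elementary} if it is constant outside a compact subset of a relatively open set $U\subset A$, and on $U$ has the form $(y,\varphi_\lambda)$ with $\partial_u\varphi_\lambda>0$. This refers to some coordinates $(y,u,w)$ on $U$ and some chart of $P$ with image $\R^p$. We claim that $f_\lambda$ can be deformed into a finite succession of elementary paths.

By subdivision, it suffices to join two maps $f'$ and $f''$ which are $C^1$-close to a given submersion $f$, without leaving a small $C^1$-neighborhood of $f$. Cover $A$ by finitely many small open sets $U_j$, each mapped by $f$ into a chart and carrying functions $w$ for which $(f,w)$ embeds $\overline U_j$ in $\R^n$. Take cut-off functions $\chi_j$ supported in $U_j$ such that the sets $\{\chi_j=1\}$ cover $A$. Starting from $h=f'$, replace $h$ successively by $h+\chi_j(f''-h)$, computed in the $j$-th chart. Do this linearly and in one target coordinate at a time. The process ends at $f''$. Each step is elementary: take for $u$ the coordinate of $h$ which is about to change, and for $y$ the other coordinates of $h$. This proves the claim.

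Now choose $\tau$ to be a staircase function of the radius, which runs through the successive elementary paths in disjoint spherical shells inside $A$ and is locally constant elsewhere. The section $j^r_xf_{\tau(x)}$ is then holonomic outside compact subsets of finitely many disjoint open sets $O$, each the intersection of an open shell with the corresponding $U$. On each $O$ it is a regularization of a map $(y,\varphi)$ with $\partial_u\varphi>0$ outside a compact set. Lemma 4.3 completes the proof.
\end{proof}

\end{document}
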